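\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fI}{\mathfrak I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Null-form wave equations with sharp angular regularity]{Sharp angular regularity and infrared growth for quadratic wave equations in $(1+3)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\Box u=|\nabla|^{-1}Q(\overline u,u)$ on $\R^{1+3}$, where $Q$ is a combination of the null forms $Q_{ij}$. Hong stated global well-posedness and scattering for small data in the critical Sobolev space with one angular derivative. We show that this statement fails, because of a logarithmic divergence, and we prove a sharp replacement. If $Q$ has real coefficients, the equation is globally well-posed in a scale-invariant Besov space for data of any size and with any positive angular regularity, and solutions scatter away from zero frequency. Neither the angular condition nor the Besov exponents can be improved. For general systems we obtain exponentially long existence with more than $\frac14$ of an angular derivative.
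\end{abstract}

\maketitle

\section{Introduction}

Bilinear estimates for null forms, which go back to Klainerman and Machedon \cite{KM,FK}, are the main tool for nonlinear wave equations with rough data. For gauge theories in $(1+4)$ dimensions the theory has reached the scale-invariant regularity \cite{KT,St2,KST}. Less is known in $(1+3)$ dimensions. The Maxwell-Klein-Gordon system is locally well-posed in $H^s$ for $s>\frac34$ by Cuccagna \cite{Cu}, and for $s>\frac12$ by Machedon and Sterbenz \cite{MS}. The latter result uses a cancellation in the full system, and the authors show that the estimates for the standard model equations fail for $\frac12<s<\frac34$.

Angular regularity excludes the concentrated waves behind such failures. It was used in this way by Sterbenz \cite{St1,St2}, and recently, at classical regularity, by Zhang and Zhou \cite{ZZ}. The work closest to ours is that of Hong \cite{H}. We determine how much angular regularity his model equation requires, and in which critical spaces it can be solved.

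\subsection{Quadratic nonlinear wave equations}
Let $u$ be complex-valued, $\Box=\partial_t^2-\Delta$ and $u[t]=(u(t),\partial_tu(t))$. We consider
\begin{equation}\label{eq}
\Box u=|\nabla|^{-1}Q(\overline u,u),\qquad Q(u,v)=c\cdot(\nabla u\times\nabla v),\quad c\in\mathbb C^3.
\end{equation}
Thus $Q$ is a general combination of the forms $Q_{ij}(u,v)=\partial_iu\partial_jv-\partial_ju\partial_iv$. Like the proofs in \cite{H}, we leave aside the form $Q_0$. Put $\langle\Omega\rangle=(1-\Delta_{\mathbb S^2})^{1/2}$, $\|f\|_{\dot H^s_\sigma}=\|\langle\Omega\rangle^\sigma f\|_{\dot H^s}$ and
\[
\cH^s_\sigma=\dot H^s_\sigma\times\dot H^{s-1}_\sigma,\qquad
\|u[0]\|_{\cB^q_\sigma}=\Big\|\,\|P_\lambda u[0]\|_{\cH^{1/2}_\sigma}\Big\|_{\ell^q(\lambda\in2^{\mathbb Z})}.
\]
The spaces $\cB^q_\sigma$ are invariant under the scaling of \eqref{eq}, and $\cB^2_\sigma=\cH^{1/2}_\sigma$. Theorem 1.1 of \cite{H} asserts global well-posedness and scattering for small data in $\cH^{1/2}_1$. Our main result needs no smallness and allows every $\sigma>0$.

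\begin{thm}\label{main}
Let $c\in\R^3$, $\sigma>0$ and $\sigma'\in\{0,\sigma\}$. Let $\mathcal D$ be one of the spaces
\begin{enumerate}[\rm(i)]
\item $\cB^1_\sigma\times\cB^\infty_{\sigma'}$,
\item $\cH^{1/2}_\sigma\times\cH^s_{\sigma'}$, where $\frac12<s<\frac12+\min\{\sigma,\frac12\}$.
\end{enumerate}
For all data with $(\re u[0],\im u[0])\in\mathcal D$, equation \eqref{eq} has a global solution, unique in the class of Section \ref{sec:main}. The pair $(\re u[t],\im u[t])$ is bounded in $\mathcal D$ and is a locally Lipschitz function of the data, uniformly in $t\in\R$. There are free waves $u^\pm$ with data in the same class such that, as $t\to\pm\infty$,
\begin{align*}
\sup_{\lambda\ge\mu}\|P_\lambda(u-u^\pm)[t]\|_{\cH^{1/2}_{\sigma'}}&\to0\quad\text{for every }\mu>0&&\text{in case {\rm(i)}},\\
\|(u-u^\pm)[t]\|_{\cH^s_{\sigma'}}&\to0&&\text{in case {\rm(ii)}}.
\end{align*}
\end{thm}

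After multiplying $u$ by a constant, this covers all complex multiples of a real $c$, and so all multiples of a single $Q_{ij}$. For real $c$ the right side of \eqref{eq} is purely imaginary. Hence $\re u$ is a free wave, and $\im u$ solves a linear equation whose coefficient has critical regularity. This is why large data are allowed.

The next theorem shows that case (i) is optimal.

\begin{thm}\label{sharp}
Let $c\in\R^3\setminus\{0\}$ and $\sigma>0$.
\begin{enumerate}[\rm(i)]
\item There are Schwartz data, arbitrarily small in $\cH^{1/2}_\sigma$, for which \eqref{eq} has exactly one solution in $C(\R;\cH^{1/2}_0)$, and this solution satisfies $\|u[t]\|_{\cH^{1/2}_0}\approx\sqrt{\log|t|}$ for large $|t|$.
\item There are data, arbitrarily small in $\cB^1_\sigma\subset\cH^{1/2}_\sigma$, for which the solution of Theorem \ref{main} satisfies $u[t]\notin\cB^q_0$ for all $t\ne0$ and all $q<\infty$.
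\item Let $T>0$. The solution map into $L^\infty([0,T];\cB^\infty_0)$, restricted to data with Fourier transform in $C_0^\infty(\R^3\setminus0)$, is not Lipschitz on any neighbourhood of zero in $\cB^1_0\times\cB^1_0$. The same holds for $\cB^q_\sigma\times\cB^\infty_\sigma$ if $q>1$.
\end{enumerate}
\end{thm}

By part (i), \cite[Theorem 1.1]{H} is false as stated, whatever the value of $\sigma$. The error is in the last display of \cite[Section 2.6]{H}. There a cube of side $\mu$ at distance $\lambda$ from the origin is intersected with a sector of aperture $\alpha\lesssim\mu/\lambda$, and Bernstein's inequality is applied with volume $\mu^3\alpha^2$. The true volume is $\mu(\lambda\alpha)^2$. This produces a gain in the low-output interaction which is not there.

\subsection{General systems}
For complex $c$ the equation need not decouple. It is the case $n=2$, $\gamma=1$ of the system
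\begin{equation}\label{sys}
\Box u^I=|\nabla|^{-\gamma}\sum_{J,K=1}^nc^I_{JK}\cdot(\nabla u^J\times\nabla u^K),\qquad u^I\text{ real},\quad c^I_{JK}\in\R^3 .
\end{equation}

\begin{thm}\label{general}
Let $\sigma>\frac14$.
\begin{enumerate}[\rm(i)]
\item Let $\gamma=1$ and $s>\frac12$. There is $\varepsilon_0>0$ such that, for data of size $\varepsilon\le\varepsilon_0$ in $\cH^{1/2}_\sigma\cap\cH^s_\sigma$, the system \eqref{sys} is well-posed in this space for $|t|\le\exp(\varepsilon_0^2/\varepsilon^2)$, with solutions of size $O(\varepsilon)$.
\item Let $\frac34\le\gamma<1$. For small data in the scale-invariant space $\cH^{3/2-\gamma}_\sigma$, the system \eqref{sys} is globally well-posed and solutions scatter in that space.
\end{enumerate}
\end{thm}

So the statement of \cite{H} becomes true, with $\sigma>\frac14$ in place of $\sigma=1$, once the singularity is slightly weakened. We do not know whether general systems with $\gamma=1$ have global solutions, and we do not claim that $\frac14$ is optimal. The Dirac equation of \cite{H} is not discussed here.

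\subsection{Method and earlier ideas}
Two high-frequency waves produce a low-frequency output which travels along light rays without dispersing. An $L^2_{t,x}$ bound for this output costs half an angular derivative. We measure it instead in $L^{1/a}_tL^{1/(1-a)}_x$ on angular sectors, which costs only slightly more than $a$ derivatives. We then show that such functions can be fed back into the null form, with no loss in the ratio of the frequencies.

Mixed norms on sectors appear in \cite{KT,St2}, and angular concentration is due to Sterbenz \cite{St2}; see also \cite{CH,H}. The modulation decomposition is the standard one, as in \cite{Tao}. Lemma \ref{bil} uses the Cauchy-Schwarz method of \cite{KM,FK}, and related estimates for radial data are in \cite{HL}. The first example in Theorem \ref{sharp}(iii) is of Knapp type, as in \cite{MS}. The growth in Theorem \ref{sharp}(i) is a classical analogue of the infrared divergence of Bloch and Nordsieck \cite{BN}.

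Section 2 contains the function spaces and auxiliary estimates. In Section 3 we prove the bilinear estimate and deduce Theorems \ref{main} and \ref{general}. Theorem \ref{sharp} is proved in Section 4.

\subsection*{Notations}
The numbers $\lambda,\mu,d\in2^{\mathbb Z}$ and $N\ge1$ are dyadic. Fix an even $\chi\in C_0^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and let $P_\lambda=\chi(|\nabla|/\lambda)-\chi(2|\nabla|/\lambda)$. A function has \emph{frequency $\lambda$} if its spatial Fourier transform is supported in $|\xi|\approx\lambda$. We write $L^2_\sigma=\dot H^0_\sigma$. Norms $L^q_rL^p_\omega$ refer to polar coordinates with measure $r^2dr\,d\omega$. Time intervals are of the form $[t_1,t_2)$ and may be unbounded.

\section{Preliminaries}

\subsection{Half-wave decomposition}
For real $v$ put $v^\sharp=|\nabla|^{1/2}v-i|\nabla|^{-1/2}\partial_tv$. Then $v=|\nabla|^{-1/2}\re v^\sharp$ and $\|v[t]\|_{\cH^s_\sigma}\approx\|v^\sharp(t)\|_{\dot H^{s-1/2}_\sigma}$. The equation $\Box v=F$ becomes $(\partial_t-i|\nabla|)v^\sharp=-i|\nabla|^{-1/2}F$. Define
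\[
\cN(f,g)=|\nabla|^{-\frac32}\big(\nabla|\nabla|^{-\frac12}f\times\nabla|\nabla|^{-\frac12}g\big),\qquad
\fI[F](t)=\int_0^te^{i(t-t')|\nabla|}F(t')\,dt'.
\]
We have $Q(\overline u,u)=2iQ(\re u,\im u)$. So for real $c$, equation \eqref{eq} says that $(\re u)^\sharp=e^{it|\nabla|}f$ for some $f$, and that $\psi=(\im u)^\sharp$ solves
\begin{equation}\label{lin}
\psi=e^{it|\nabla|}\psi_0+\cT_f\psi,\qquad \cT_f\psi=-2i\,c\cdot\fI\big[\cN(\re e^{it|\nabla|}f,\re\psi)\big].
\end{equation}

Let $f,g$ have frequencies $\lambda_1,\lambda_2$, and let $\mu$ and $\lambda$ be the minimum and maximum of $\lambda_0,\lambda_1,\lambda_2$. Then $P_{\lambda_0}\cN(f,g)=0$ unless the two largest frequencies are comparable. If $\xi_0=\xi_1+\xi_2$, the vector $\xi_i\times\xi_j$ is the same up to sign for all $i\ne j$. So the symbol of $P_{\lambda_0}\cN$ is $O(\mu^{1/2}\lambda_0^{-1})$, and
\begin{equation}\label{fixed}
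\|P_{\lambda_0}\cN(f,g)\|_{L^2}\lesssim\mu^2\lambda_0^{-1}\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
For rough functions $P_{\lambda_0}\cN$ is defined by its Littlewood-Paley series. By \eqref{fixed}, this series converges absolutely in all the spaces we use.

\subsection{Multipliers}
The modulation cutoffs are
\[
C^\pm_{\le d}=e^{\pm it|\nabla|}\chi(-i\partial_t/d)e^{\mp it|\nabla|},\qquad C^\pm_d=C^\pm_{\le d}-C^\pm_{\le d/2}.
\]
We omit the sign when it is clear. Let $P_{\mathsf q}$, $\mathsf q\in\mathcal Q_\mu$, be a smooth partition of unity on frequency cubes of side $\mu$. For $0<\theta\le1$, let $\mathcal C_\theta$ be a finitely overlapping cover of $\mathbb S^2$ by double caps $\kappa=\{|\omega\times e_\kappa|\le\theta\}$, where $|e_\kappa|=1$. Let $R_\kappa$ be the multipliers of a corresponding smooth even partition of unity.

A family $(A_\kappa)_{\kappa\in\mathcal C_\theta}$ is \emph{adapted at frequency $\lambda$} if its symbols are $m(|\xi|/\lambda)\chi_\kappa(\xi/|\xi|)$, where $m\in C_0^\infty(0,\infty)$, $\chi_\kappa$ is supported in $|\omega\times e_\kappa|\lesssim\theta$, and $|\nabla^k\chi_\kappa|\lesssim_k\theta^{-k}$. The kernel of $A_\kappa$ is then $O(\lambda^3\theta^2(1+\lambda|x\cdot e_\kappa|+\lambda\theta|x\times e_\kappa|)^{-10})$. It has $L^1$ norm $O(1)$, and a radial majorant of integral $O(\theta^{-1})$. Convolution with a radial $L^1$ function is bounded on $L^1_rL^p_\omega$, by Minkowski's inequality on $SO(3)$. Interpolating between $p=1$ and $p=2$ gives
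\begin{equation}\label{capmixed}
\|A_\kappa f\|_{L^1_rL^p_\omega}\lesssim\theta^{-2/p'}\|f\|_{L^1_rL^p_\omega},\qquad1\le p\le2.
\end{equation}

\subsection{Analysis on the sphere}
Let $H_N$ multiply spherical harmonics of degree $\ell$ by $m_N(\ell)$, where $m_1=\chi$ and $m_N(\ell)=\chi(\ell/N)-\chi(2\ell/N)$ for $N\ge2$. It commutes with the Fourier transform, with radial multipliers and with complex conjugation. It is an average of rotations against the kernel
\[
\sum_\ell(2\ell+1)m_N(\ell)\frac{\sin((\ell+\frac12)\vartheta)}{\sin(\vartheta/2)},
\]
where $\vartheta$ is the angle of rotation. Summation by parts shows that this kernel is bounded in $L^1(SO(3))$ uniformly in $N$. So $H_N$ is uniformly bounded on any space on which rotations are.

Put $\Theta=\min\{1,\theta N\}$. If $g$ is a sum of harmonics of degree at most $2N$, then $\|g\|_{L^\infty(\mathbb S^2)}\lesssim N\|g\|_{L^2}$. Hence $\|\chi_\kappa g\|_{L^2}\lesssim\Theta\|g\|_{L^2}$ and $\|\chi_\kappa g\|_{H^1}\lesssim N\|g\|_{L^2}$. By interpolation,
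\begin{equation}\label{conc}
\|A_\kappa H_Nf\|_{L^2_\rho}\lesssim N^\rho\Theta^{1-\rho}\|f\|_{L^2},\qquad0\le\rho\le1.
\end{equation}

\subsection{Adapted function spaces}
We use the atomic spaces $U^p$ and the spaces $V^p$ of functions of bounded $p$-variation, with values in $L^2_x$ and with no condition at $-\infty$. Put $U^p_\pm=e^{\pm it|\nabla|}U^p$ and $V^p_\pm=e^{\pm it|\nabla|}V^p$. We need the following facts from \cite{HHK,KTV}.

For $p<q$ one has $U^p\subset V^p\subset U^q\subset L^\infty_tL^2_x$ (for right-continuous functions), and elements of $V^p$ have limits at $\pm\infty$. The operators $C_{\le d}$, and multiplication by the indicator $1_J$ of an interval, are uniformly bounded on $U^p_\pm$. Moreover
\begin{equation}\label{besov}
\|C_du\|_{L^p_tL^2_x}\lesssim d^{-\frac1p}\|u\|_{V^p_\pm},\qquad
\|C_{\le d}u\|_{U^p_\pm}\lesssim d^{\frac1p}\|u\|_{L^p_tL^2_x}.
\end{equation}
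Directly from the definitions,
\begin{equation}\label{dual}
\|\fI[F]\|_{V^2_+}\lesssim\sup\Big|\iint F\overline\varphi\,dxdt\Big|\le\|F\|_{L^1_tL^2_x},
\end{equation}
where $\varphi$ runs over $U^2_+$-atoms with bounded time support.

Put $\theta_{\lambda,d}=\min\{1,(d/\lambda)^{1/2}\}$. For $0\le b\le\frac12$ let $p_b=1/(1-b)$. For functions of frequency $\lambda$ define
\[
\|f\|_{E^b}=\lambda^{1-2b}\Big(\sum_{\nu\in\mathcal C_{\theta_{\lambda,d}}}\|R_\nu f\|_{L^{p_b}}^2\Big)^{\frac12},\qquad Z^b=Z^b_{\lambda,d}=L^{1/b}_tE^b .
\]
Thus $Z^{1/2}=L^2_{t,x}$, and comparable values of $d$ give equivalent norms. Let $(\widetilde R_\nu)$ be an adapted family equal to one on the relevant supports. The map $f\mapsto(R_\nu f)$ has the left inverse $(f_\nu)\mapsto\sum\widetilde R_\nu f_\nu$, which is bounded for each $b$. We may therefore use complex interpolation in $b$.

\begin{lem}\label{Elem}
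Rotations and $H_N$ are uniformly bounded on $E^b$. If $(A_\kappa)_{\kappa\in\mathcal C_\theta}$ is adapted at frequency $\lambda$ and $\theta\gtrsim\theta_{\lambda,d}$, then
\begin{gather}
\|A_\kappa f\|_{\ell^2_\kappa E^b}\lesssim\|f\|_{E^b},\qquad\|A_\kappa H_Nf\|_{\ell^\infty_\kappa E^b}\lesssim\Theta^{2b}\|f\|_{E^b},\label{E1}\\
\|A_\kappa f\|_{L^{p_b}}\lesssim\big(\theta/(\lambda\theta_{\lambda,d})\big)^{1-2b}\|A_\kappa f\|_{E^b}.\label{E2}
\end{gather}
\end{lem}

\begin{proof}
A rotated cap $\nu$ meets $O(1)$ caps of the same size, and each $\nu$ meets the supports of $O(1)$ of the $\chi_\kappa$. All the kernels are bounded in $L^1$. This proves the first assertion and the first bound in \eqref{E1}. The second bound then holds for $b=0$. It holds for $b=\frac12$ by \eqref{conc}, and in general by interpolation.

Only $O((\theta/\theta_{\lambda,d})^2)$ caps $\nu$ contribute to $A_\kappa f$. For $n$ caps, the map $(f_\nu)\mapsto\sum\widetilde R_\nu f_\nu$ has norm $O(n^{1/2})$ from $\ell^2L^1$ to $L^1$, and $O(1)$ from $\ell^2L^2$ to $L^2$. Interpolation gives \eqref{E2}.
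\end{proof}

For $0<a<\frac12$ and $u$ of frequency $\lambda$, our solution norm is
\[
\|u\|_{S^a_\pm}=\|u\|_{U^{1/a}_\pm}+\sup_d\,d^{\frac12}\|C^\pm_du\|_{Z^a_{\lambda,d}+Z^{1/2}_{\lambda,d}} .
\]
Complex conjugation exchanges $S^a_+$ and $S^a_-$. By \eqref{besov}, $V^2_\pm\subset S^a_\pm$ at each frequency.

\begin{lem}\label{Slem}
The operators $H_N$ and $1_J$ are uniformly bounded on $S^a_\pm$. If $F$ has frequency $\lambda$ and $b\in\{a,\frac12\}$, then
\begin{equation}\label{duh}
\|\fI[C^+_dF]\|_{S^a_+}\lesssim d^{-\frac12}\|F\|_{Z^b_{\lambda,d}}.
\end{equation}
\end{lem}

\begin{proof}
For $H_N$ use Lemma \ref{Elem}. Since $\lambda\theta_{\lambda,d}^2\le d$, the kernel of $e^{it'|\nabla|}\widetilde R_\nu$ has $L^1$ norm $O(\langle dt'\rangle^C)$ for some $C$. So for Schwartz $k$, the operator
\[
F\mapsto\int d\,k(dt')e^{\pm it'|\nabla|}F(t-t')\,dt'
\]
is bounded on $Z^b_{\lambda,d}$. This applies to $C_d$ and to $d(\partial_t-i|\nabla|)^{-1}C^+_d$.

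Let $w=(\partial_t-i|\nabla|)^{-1}C_d^+F$. Then $\fI[C_d^+F]=w-e^{it|\nabla|}w(0)$ and $\|w\|_{Z^b}\lesssim d^{-1}\|F\|_{Z^b}$. Also $C_{d'}w=0$ unless $d'\approx d$. Each sector has volume $O(\lambda^2d)$, so \eqref{besov} and Bernstein's inequality give
\[
\|w\|_{U^{1/b}_+}\lesssim d^b\|w\|_{L^{1/b}_tL^2_x}\lesssim d^b(\lambda^2d)^{\frac12-b}\lambda^{2b-1}\|w\|_{Z^b}=d^{\frac12}\|w\|_{Z^b}.
\]
This proves \eqref{duh}.

Finally, write $1_J=j_1+j_2$ with $j_1=\chi(-16i\partial_t/d)1_J$. Then $\|j_1\|_{L^\infty}\lesssim1$ and $\|j_2\|_{L^2}\lesssim d^{-1/2}$. The term $C_d(j_1u)$ involves only $C_{d'}u$ with $d'\approx d$, and $\|j_2u\|_{L^2_{t,x}}\lesssim d^{-1/2}\|u\|_{L^\infty_tL^2_x}$.
\end{proof}

\subsection{Auxiliary estimates}
For $0<\alpha<\frac12$ define $r_\alpha$ by $1/r_\alpha=\frac12-\alpha$, and put $\|f\|_{Y^\alpha_\mu}=(\sum_{\mathsf q\in\mathcal Q_\mu}\|P_{\mathsf q}f\|_{L^{r_\alpha}}^2)^{1/2}$. We quote two estimates for $f$ of frequency $\lambda$:
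\begin{align}
\|e^{\pm it|\nabla|}P_{\mathsf q}f\|_{L^{1/\alpha}_tL^{r_\alpha}_x}&\lesssim(\mu\lambda)^\alpha\|P_{\mathsf q}f\|_{L^2},&&\mathsf q\in\mathcal Q_\mu,\ \mu\lesssim\lambda,\label{KT}\\
\|e^{\pm it|\nabla|}f\|_{L^2_tL^\infty_rL^p_\omega}&\lesssim_p\lambda\|f\|_{L^2},&&p<\infty.\label{MNNO}
\end{align}
The first is due to Klainerman and Tataru \cite{KT}, and the second to Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO}.

\begin{lem}\label{str}
Let $(A_\kappa)$ be adapted at frequency $\lambda$, and let $\mu\lesssim\lambda$. Then
\begin{align*}
\|A_\kappa z\|_{L^{1/\alpha}_t\ell^2_\kappa Y^\alpha_\mu}&\lesssim(\mu\lambda)^\alpha\|z\|_{U^{1/\alpha}_\pm},\\
\|A_\kappa H_Nz\|_{L^{1/\alpha}_t\ell^\infty_\kappa Y^\alpha_\mu}&\lesssim\Theta^{1-2\alpha}(\mu\lambda)^\alpha\|z\|_{U^{1/\alpha}_\pm}.
\end{align*}
When $\mu=\lambda$, the norm $Y^\alpha_\mu$ may be replaced by $L^{r_\alpha}$.
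\end{lem}

\begin{proof}
By the atomic structure of $U^{1/\alpha}$, it suffices to take $z=e^{\pm it|\nabla|}f$. The first bound follows from \eqref{KT} and Minkowski's inequality. For the second, replace $\ell^\infty$ by $\ell^{1/\alpha}$, and note that $\|A_\kappa H_Nf\|_{\ell^{1/\alpha}_\kappa L^2}\lesssim\Theta^{1-2\alpha}\|f\|_{L^2}$ by \eqref{conc} and orthogonality.
\end{proof}

\begin{lem}\label{bil}
Let $f,g$ have frequency $\lambda\gg\mu$, and let $A$ be a member of a family adapted at frequency $\mu$. If $0<a<\frac12$ and $\rho>a$, then for all choices of signs
\[
\big\|A\big(e^{\pm_1it|\nabla|}f\cdot e^{\pm_2it|\nabla|}g\big)\big\|_{L^{1/a}_tL^{p_a}_x}\lesssim\mu^{2a}\|f\|_{L^2}\|g\|_{L^2_\rho}.
\]
\end{lem}

\begin{proof}
The bound is trivial for $a=\rho=0$. By interpolation in $g$ it suffices to treat $a=\frac12$ and $\frac12<\rho<1$. For such $\rho$,
\begin{equation}\label{trace}
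\int_\Gamma|G|^2ds\lesssim\|G\|^2_{H^\rho(\mathbb S^2)}\quad\text{uniformly over circles }\Gamma\subset\mathbb S^2.
\end{equation}
Indeed, the kernel of $\langle\Omega\rangle^{-2\rho}$ is $O(|\omega-\omega'|^{2\rho-2})$, so \eqref{trace} follows from $TT^*$ and Schur's test.

Put $\Phi=\tau-(\pm_1|\xi-\eta|\pm_2|\eta|)$ and $W=|\xi\times\eta|/|\eta|$. By the Cauchy-Schwarz inequality, the squared modulus of the space-time Fourier transform of the product is at most a constant times
\[
\int\boldsymbol\delta(\Phi)\,W|\widehat g(\eta)|^2d\eta\cdot\int\boldsymbol\delta(\Phi)\,W^{-1}|\widehat f(\xi-\eta)|^2d\eta ,
\]
where $\boldsymbol\delta$ is the Dirac measure and $|\xi|\lesssim\mu$. Write $\eta=r\omega$ in the first integral. The level sets of $\omega\mapsto|\xi-r\omega|$ are circles, and its spherical gradient has length $r|\xi\times\omega|/|\xi-r\omega|\approx W$. By \eqref{trace}, the first integral is $O(\|g\|_{L^2_\rho}^2)$ uniformly in $(\tau,\xi)$.

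In the second integral put $\eta'=\xi-\eta$, so that $W\approx|\xi\times\eta'|/|\eta'|$. Integration in $\tau$ removes the Dirac measure, and $\int_{|\xi|\lesssim\mu}|\xi\times e|^{-1}d\xi\lesssim\mu^2$ for unit vectors $e$. So the second integral has $L^1_{\tau,\xi}$ norm $O(\mu^2\|f\|_{L^2}^2)$.
\end{proof}

\section{Bilinear estimates: Proof of Theorems \ref{main} and \ref{general}}

Both theorems follow from one frequency-localised estimate. Only one of its factors needs angular regularity.

\begin{prop}\label{key}
Let $a_1,a_2\in(0,\frac12)$ with $a_1+a_2>\frac12$. Put $a=\min\{a_1,a_2\}$ and let $\sigma_0>a$. If $u,v$ have frequencies $\lambda_1,\lambda_2$, then
\[
\|P_{\lambda_0}\fI[\cN(u,H_Nv)]\|_{S^a_+}\lesssim N^{\sigma_0}\delta^a\|u\|_{S^{a_1}_{\pm_1}}\|v\|_{S^{a_2}_{\pm_2}},\qquad\delta=\frac{\min\{\lambda_1,\lambda_2\}}{\max\{\lambda_1,\lambda_2\}}.
\]
\end{prop}

Normalise $u$ and $v$ to have norm one, and fix $\rho$ with $a<\rho<\min\{\sigma_0,\frac12\}$. Let $\mu$ and $\lambda$ be as in \eqref{fixed}. In the \emph{high-output} case $\lambda_0\approx\lambda$ we have $\delta\approx\mu/\lambda$. In the \emph{low-output} case $\lambda_0=\mu\ll\lambda$ we have $\delta\approx1$.

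Put $F_d=C_{\le d}P_{\lambda_0}\cN(C_{\le d}u,C_{\le d}H_Nv)$. Then $F_d-F_{d/2}=\mathcal I_0+\mathcal I_1+\mathcal I_2$, where
\begin{align*}
\mathcal I_0&=C_dP_{\lambda_0}\cN(C_{\le d}u,C_{\le d}H_Nv),\\
\mathcal I_1&=C_{\le d/2}P_{\lambda_0}\cN(C_du,C_{\le d}H_Nv),\\
\mathcal I_2&=C_{\le d/2}P_{\lambda_0}\cN(C_{\le d/2}u,C_dH_Nv).
\end{align*}

We first extract the null structure. In all these terms the frequencies $\xi_0=\xi_1+\xi_2$ satisfy $\big|\pm_1|\xi_1|\pm_2|\xi_2|-|\xi_0|\big|\le6d$. If $l\le l'\le l''$ are their lengths, it follows that $l+l'-l''\le6d$. By Heron's formula,
\[
4|\xi_1\times\xi_2|^2=(l+l'-l'')(l-l'+l'')(-l+l'+l'')(l+l'+l'')\lesssim d\mu\lambda^2 .
\]
Put $\theta=\theta_{\mu,d}$. Then $|\xi_i\times\xi_j|\lesssim\mu\lambda\theta$, so the three lines $\R\xi_j$ make angles $O(\theta)$ with each other. We may thus insert $\sum_{\kappa\in\mathcal C_\theta}R_\kappa$ on the output, and enlarged cutoffs to $\kappa$ on both inputs.

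Write $\xi_1\times\xi_2=\pm|\xi_i||\xi_j|\,\omega_i\times\omega_j$, where $\lambda_i=\mu$, $\lambda_j=\lambda$ and $\omega_k=\xi_k/|\xi_k|$. With $\omega'=\omega-(\omega\cdot e_\kappa)e_\kappa=O(\theta)$ we have
\[
\omega_i\times\omega_j=\omega_i'\times\omega_j+(\omega_i\cdot e_\kappa)\,e_\kappa\times\omega_j'.
\]
Therefore, in $F_d$ and in each $\mathcal I_k$, the components of $P_{\lambda_0}\cN$ may be replaced by sums of $O(1)$ operators of the form
\begin{equation}\label{null}
\frac{\theta\mu^{1/2}}{\lambda_0}\sum_{\kappa\in\mathcal C_\theta}G_\kappa,\qquad G_\kappa(f,g)=A^0_\kappa(A^1_\kappa f\cdot A^2_\kappa g),
\end{equation}
with $(A^j_\kappa)$ adapted at frequency $\lambda_j$. The factor $\theta$ shows that $F_d\to0$ in $L^\infty_tL^2_x$ as $d\to0$. As $d\to\infty$, $F_d\to P_{\lambda_0}\cN(u,H_Nv)$ in $L^1_{t,\rm loc}L^2_x$.

We shall prove that, for some $\zeta>0$ and $k=0,1,2$,
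\begin{equation}\label{goal}
\|\fI[\mathcal I_k]\|_{S^a_+}\lesssim\min\{1,\mu/d\}^{\frac12}\,\Theta^\zeta N^\rho\delta^a,\qquad\Theta=\min\{1,\theta N\}.
\end{equation}
The sum over $d$ is $O(N^\rho\delta^a\log2N)$, which proves the proposition. Note that $\theta\mu^{1/2}d^{-1/2}=\min\{1,\mu/d\}^{1/2}$.

\subsection{High modulation of the output}
We estimate $\mathcal I_0$. Since $C_{\le d}$ is bounded on $U^p_\pm$, we may drop the cutoffs on the inputs. By \eqref{duh} and \eqref{null}, it suffices to show that for $b=a$ or $b=\frac12$
\begin{equation}\label{out}
\Big\|\sum_\kappa G_\kappa(u,H_Nv)\Big\|_{Z^b_{\lambda_0,d}}\lesssim\lambda_0\Theta^\zeta N^\rho\delta^a\|u\|_{U^{1/a_1}_{\pm_1}}\|v\|_{U^{1/a_2}_{\pm_2}}.
\end{equation}

\subsubsection{Case 1: low output}
Take $b=a$. The caps $\kappa$ have the size used to define $Z^a_{\mu,d}$. For free waves with data $f,g$, Minkowski's inequality, Lemma \ref{bil} and \eqref{conc} bound the left side of \eqref{out} by
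\[
\mu^{1-2a}\mu^{2a}\|A^1_\kappa f\|_{\ell^2L^2}\|A^2_\kappa H_Ng\|_{\ell^\infty L^2_\rho}\lesssim\mu N^\rho\Theta^{1-\rho}\|f\|_{L^2}\|g\|_{L^2}.
\]
The norm is $L^{1/a}$ in time and $G_\kappa$ acts at fixed time. So the bound extends to pairs of $U^{1/a}$-atoms, and $U^{1/a_j}\subset U^{1/a}$.

\subsubsection{Case 2: high output}
Take $b=\frac12$ and $\alpha_j=a_j/(2a_1+2a_2)$. Then $\alpha_1+\alpha_2=\frac12$ and $\alpha_j\le a_j\le2\alpha_j$. By orthogonality, H\"older's inequality and Lemma \ref{str}, the left side of \eqref{out} is bounded by
\[
\|A^1_\kappa u\|_{L^{1/\alpha_1}_t\ell^2L^{r_{\alpha_1}}}\|A^2_\kappa H_Nv\|_{L^{1/\alpha_2}_t\ell^\infty L^{r_{\alpha_2}}}
\lesssim\Theta^{1-2\alpha_2}\lambda_1^{2\alpha_1}\lambda_2^{2\alpha_2}\lesssim\Theta^{1-2\alpha_2}\lambda\delta^a .
\]

\subsection{High modulation of an input}
We treat $\mathcal I_1$ and $\mathcal I_2$ together. Relabel the inputs so that the first carries the cutoff $C_d$. The operator $H_N$ may then fall on either of them. By the definition of $S^{a_1}$, the first input is, before $H_N$ is applied, a sum of two functions $w$ with $\|w\|_{Z^b}\lesssim d^{-1/2}$, one with $b=a_1$ and one with $b=\frac12$. Call the second input $z$, and put $\alpha=a_2$. Then $\|z\|_{U^{1/\alpha}_\pm}\lesssim1$ and $\frac12<b+\alpha<1$.

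Let $(w',z')$ stand for $(H_Nw,z)$ or $(w,H_Nz)$. We use \eqref{dual} and move $C_{\le d/2}$ onto the test function. Then \eqref{goal} follows once we show
\begin{equation}\label{in}
\sum_\kappa\Big|\iint G_\kappa(w',z')\overline\varphi\,dxdt\Big|\lesssim\lambda_0\Theta^\zeta N^\rho\delta^a\|w\|_{Z^b}\|z\|_{U^{1/\alpha}_\pm}\|\varphi\|_{U^2_+}.
\end{equation}
We normalise the three norms on the right to be one.

\subsubsection{Case 1: high output}
Put $\beta=1-b-\alpha\in(0,\frac12)$, and recall that $U^2\subset U^{1/\beta}$. We move $A^0_\kappa$ onto $\varphi$ and apply H\"older's inequality with exponents $(\frac1b,\frac1\alpha,\frac1\beta)$ in $t$ and $(p_b,r_\alpha,r_\beta)$ in $x$. In $\kappa$, the factor carrying $H_N$ is put in $\ell^\infty$ and the other two in $\ell^2$. By \eqref{E1} or Lemma \ref{str}, this gains a positive power of $\Theta$. Since $\theta/\theta_{\lambda_1,d}\le(\lambda_1/\mu)^{1/2}$, \eqref{E2} gives
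\[
\|A^1_\kappa w'\|_{L^{p_b}}\lesssim(\lambda_1\mu)^{b-\frac12}\|A^1_\kappa w'\|_{E^b}.
\]

Suppose that $\lambda_1\le\lambda_2$, so that $\lambda_1\approx\mu$. Decompose $z'$ and $\varphi$ into cubes of side $\mu$. Each cube of one interacts with $O(1)$ cubes of the other, so we may use the norms $Y^\alpha_\mu$ and $Y^\beta_\mu$. Lemma \ref{str} gives the bound
\[
\Theta^\zeta\mu^{2b-1}(\mu\lambda)^{\alpha+\beta}=\Theta^\zeta\lambda(\mu/\lambda)^b .
\]
If $\lambda_1>\lambda_2$, we use Lemma \ref{str} without cubes and obtain
\[
\Theta^\zeta(\lambda\mu)^{b-\frac12}\mu^{2\alpha}\lambda^{2\beta}=\Theta^\zeta\lambda(\mu/\lambda)^{b+2\alpha-\frac12}.
\]
Both exponents of $\mu/\lambda$ are at least $a$, so \eqref{in} holds.

\subsubsection{Case 2: low output}
Here no power of $\lambda/\mu$ may be lost. We fix $z$ and interpolate two bounds for the linear map $w\mapsto(G_\kappa(w',z'))_\kappa$.

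Put $b_0=\frac12-\alpha$, so that $0<b_0<b$ and $r_\alpha=p_{b_0}'$. On the support of the symbol of $G_\kappa$ we have $|\xi_1\times\xi_2|=|\xi_0\times\xi_2|\lesssim\mu\lambda\theta$. So the lines of the two inputs make an angle $O(\mu\theta/\lambda)=O(\theta_{\lambda,d})$. Decompose both inputs into caps $\nu\in\mathcal C_{\theta_{\lambda_1,d}}$. Only neighbouring caps interact, and each cap contributes to $O(1)$ values of $\kappa$. By Lemmas \ref{Elem} and \ref{str},
\begin{equation}\label{end1}
\begin{aligned}
\|G_\kappa(w',z')\|_{L^2_t\ell^2_\kappa L^1_x}&\lesssim\|R_\nu w'\|_{L^{1/b_0}_t\ell^2_\nu L^{p_{b_0}}}\|R_\nu z'\|_{L^{1/\alpha}_t\ell^2_\nu L^{r_\alpha}}\\
&\lesssim\lambda^{2b_0-1}\lambda^{2\alpha}\|w\|_{Z^{b_0}}=\|w\|_{Z^{b_0}}.
\end{aligned}
\end{equation}

For the second bound let $1/p=1-\rho/4$. The Sobolev embedding on $\mathbb S^2$ gives $\|fg\|_{L^1_rL^p_\omega}\lesssim\|f\|_{L^2}\|g\|_{L^2_{\rho/2}}$. We apply this at each time, taking for $g$ the factor that carries $H_N$. From \eqref{capmixed}, \eqref{conc} and $\theta^{-1}\le N/\Theta$ we get
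\begin{equation}\label{end2}
\begin{aligned}
\|G_\kappa(w',z')\|_{L^2_t\ell^2_\kappa L^1_rL^p_\omega}&\lesssim\theta^{-\frac\rho2}N^{\frac\rho2}\Theta^{1-\frac\rho2}\|w\|_{L^2_{t,x}}\|z\|_{L^\infty_tL^2_x}\\
&\lesssim N^\rho\Theta^{1-\rho}\|w\|_{Z^{1/2}}.
\end{aligned}
\end{equation}

Since $b_0<b\le\frac12$, interpolation between \eqref{end1} and \eqref{end2} yields $q>1$ and $\zeta>0$ such that
\[
\|G_\kappa(w',z')\|_{L^2_t\ell^2_\kappa L^1_rL^q_\omega}\lesssim N^\rho\Theta^\zeta\|w\|_{Z^b}.
\]
Let $(\widetilde A_\kappa)$ be adapted at frequency $\mu$, with real symbols equal to one on the supports of the $A^0_\kappa$. We may replace $\varphi$ by $\widetilde A_\kappa\varphi$ in \eqref{in}. As $q'<\infty$, estimate \eqref{MNNO}, applied to atoms, gives
\[
\|\widetilde A_\kappa\varphi\|_{L^2_t\ell^2_\kappa L^\infty_rL^{q'}_\omega}\lesssim\mu\|\varphi\|_{U^2_+}.
\]
H\"older's inequality now proves \eqref{in}. The proof of Proposition \ref{key} is complete. \qed

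\subsection{Proof of Theorem \ref{main}}\label{sec:main}
Put $(s',q)=(0,\infty)$ in case (i) and $(s',q)=(s-\frac12,2)$ in case (ii). Fix $a$ and $\sigma_0$ with $s'<a<\sigma_0<\min\{\sigma,\frac12\}$. Define
\begin{gather*}
\|u\|_{S_0}=\|u\|_{S^a_+},\qquad\|u\|_{S_\sigma}^2=\sum_NN^{2\sigma}\|H_Nu\|_{S^a_+}^2,\\
\|\psi\|_X=\big\|\lambda^{s'}\|P_\lambda\psi\|_{S_{\sigma'}}\big\|_{\ell^q},\qquad\|f\|_{D}=\big\|\,\|P_\lambda f\|_{L^2_\sigma}\big\|_{\ell^{q'}}.
\end{gather*}
The uniqueness class on an interval $I\ni0$ consists of the solutions with $1_I\psi\in X$.

\emph{Step 1: boundedness of $\cT_f$.}
Free waves lie in $S^{a'}_\pm$ for every $a'<\frac12$. So Proposition \ref{key} applies, with exponent $a$ for $\psi$, an exponent close to $\frac12$ for the free wave, and $H_N$ on either factor. It gives
\begin{equation}\label{block}
\|P_{\lambda_0}\cT_{P_{\lambda_1}f}P_{\lambda_2}\psi\|_{S_{\sigma'}}\lesssim\delta^a\|P_{\lambda_1}f\|_{L^2_\sigma}\|P_{\lambda_2}\psi\|_{S_{\sigma'}}.
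\end{equation}
For $\sigma'=0$ we have simply summed over the angular frequencies of $f$, using $\sigma_0<\sigma$. For $\sigma'=\sigma$, decompose both factors, with angular frequencies $N_1$ and $N_2$, and take for $N$ the smaller one. A derivative raises the degree of a spherical harmonic by at most one, and degrees add under products. So the output has angular frequency $N_0\lesssim\max\{N_1,N_2\}$. The sum over the smaller frequency converges since $\sigma_0<\sigma$, and the remaining sum is bounded on $\ell^2$ by Schur's test.

We now sum \eqref{block} over the frequencies. For high output we use $s'<a$. For low output we use H\"older's inequality in $\ell^{q'}\times\ell^q$, and in case (ii) also the factor $(\lambda_0/\lambda_2)^{s'}$. The result is
\begin{equation}\label{Tbound}
\|\cT_f\psi\|_X\lesssim\|f\|_D\|\psi\|_X.
\end{equation}
In case (i) we can also separate the terms with $\min\{\lambda_1,\lambda_2\}<\Lambda$. For $\lambda_0\gg\Lambda$ this gives
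\begin{equation}\label{tail}
\|P_{\lambda_0}\cT_f\psi\|_{S_{\sigma'}}\lesssim\sum_{\lambda\ge\Lambda}\|P_\lambda f\|_{L^2_\sigma}\cdot\sup_{\lambda\ge\Lambda}\|P_\lambda\psi\|_{S_{\sigma'}}+\Big(\frac\Lambda{\lambda_0}\Big)^a\|f\|_D\|\psi\|_X .
\end{equation}

\emph{Step 2: smallness on short and on distant intervals.}
We claim that $\|(\cT_f1_J)^2\|_{X\to X}\le\frac12$ if $|J|$ is small enough, or if $J\subset\{|t|\ge T\}$ with $T$ large enough. By \eqref{Tbound}, Lemma \ref{Slem} and density, it suffices to show that $\|(\cT_g1_J)^2\|\to0$ in these two limits when $\widehat g\in C_0^\infty(\R^3\setminus0)$ has a finite expansion in spherical harmonics. Constants may now depend on $g$.

Let $\Pi=\sum_{\Lambda^{-1}\le\lambda\le\Lambda}P_\lambda$. By \eqref{block}, $\|\cT_g1_J(1-\Pi)\|\lesssim\Lambda^{s'-a}$ uniformly in $J$. Hence
\[
\|(\cT_g1_J)^2\|\lesssim\Lambda^{s'-a}+\|\Pi\cT_g1_J\Pi\| .
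\]
Moreover, $\cT_g$ changes angular frequencies by a bounded factor. So it is enough to prove, for fixed $\lambda_0,\lambda_1,\lambda_2$, that
\[
\|P_{\lambda_0}\fI[\cN(u,y)]\|_{S^a_+}\to0
\]
uniformly over $u$ of frequency $\lambda_2$, supported in $J$, with $\|u\|_{S^a_\pm}\le1$. Here $y$ is $e^{it|\nabla|}P_{\lambda_1}g$ or its conjugate.

For short intervals this follows from \eqref{fixed} and \eqref{dual}. Let $J\subset[T,\infty)$; negative times are treated in the same way. The bounds \eqref{goal} are summable in $d$ uniformly in $J$, so we may fix $d$. We have $C_dy=0$ and $\|\nabla|\nabla|^{-1/2}y(t)\|_{L^\infty}\lesssim\langle t\rangle^{-1}$. Thus $\mathcal I_2=0$, and by \eqref{duh} and \eqref{dual} the other two terms contribute at most a constant times
\[
\|\langle t\rangle^{-1}C_{\le d}u\|_{L^2_{t,x}}+\|\langle t\rangle^{-1}C_du\|_{L^1_tL^2_x}.
\]
For $t\le T/2$, both $C_{\le d}u(t)$ and $C_du(t)$ are $O((T-t)^{-2})$ in $L^2$, because the time kernels are Schwartz. For $t\ge T/2$ we use $C_{\le d}u\in L^\infty_tL^2_x$ and $C_du\in L^{1/a}_tL^2_x$. The total is $O(T^{-a})$, and the claim follows.

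\emph{Step 3: existence and uniqueness.}
Partition $\R$ into finitely many intervals $J_1,\dots,J_n$ as in the claim. List first those in $[0,\infty)$ from left to right, and then those in $(-\infty,0)$ from right to left. Put $T_k=\cT_f1_{J_k}$. Each $1-T_k$ is invertible on $X$, since $\|T_k^2\|\le\frac12$. By the definition of $\fI$, we have $T_jT_k=0$ for $j<k$. Therefore
\[
1-\cT_f=(1-T_1)\cdots(1-T_n)
\]
is invertible, and $\psi=(1-\cT_f)^{-1}e^{it|\nabla|}\psi_0$ solves \eqref{lin}. The inverse depends real-analytically on $f\in D$, which gives the Lipschitz dependence. The same argument inverts $1-\cT_f1_I$, which gives uniqueness on $I$.

\emph{Step 4: scattering.}
Each $e^{-it|\nabla|}P_\lambda\psi(t)$ has limits in $L^2_{\sigma'}$ as $t\to\pm\infty$, since elements of $U^{1/a}$ have limits. These limits define $u^\pm$. In case (ii) we conclude by dominated convergence in $\lambda$. In case (i), \eqref{tail} shows that $\|P_\lambda\cT_f\psi\|_{S_{\sigma'}}\to0$ as $\lambda\to\infty$. So the convergence is uniform for $\lambda\ge\mu$. \qed

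\subsection{Proof of Theorem \ref{general}}
Take $a_1=a_2=a$ with $\frac14<a<\min\{\sigma,\frac12\}$, and define $S_\sigma$ as above. For $\phi=((u^I)^\sharp)_I$, the system reads $\phi=e^{it|\nabla|}\phi_0+|\nabla|^{1-\gamma}B(\phi,\phi)$. Here $B(\phi,\psi)$ is a linear combination of the terms $\fI[\cN(\re\phi^J,\re\psi^K)]$. Summing over angular frequencies as in \eqref{block}, we get
\begin{equation}\label{block2}
\|P_{\lambda_0}B(P_{\lambda_1}\phi,P_{\lambda_2}\psi)\|_{S_\sigma}\lesssim\delta^a\|P_{\lambda_1}\phi\|_{S_\sigma}\|P_{\lambda_2}\psi\|_{S_\sigma}.
\end{equation}

For (i), let $s'=s-\frac12$ and $\|\phi\|_X^2=\sum_\lambda\langle\lambda\rangle^{2s'}\|P_\lambda\phi\|_{S_\sigma}^2$. Replace $\psi$ by $1_{[-T,T)}\psi$, where $T\ge2$. Then \eqref{block2} remains true, and by \eqref{fixed} and \eqref{dual} it also holds with $\lambda_0T$ in place of $\delta^a$. The high-output terms sum to $O(\|\phi\|_X\|\psi\|_X)$. The low-output terms contribute at most
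\[
\Big(\sum_{\lambda_0}\langle\lambda_0\rangle^{-2s'}\min\{1,\lambda_0T\}^2\Big)^{\frac12}\|\phi\|_X\|\psi\|_X\lesssim\sqrt{\log T}\,\|\phi\|_X\|\psi\|_X .
\]
The contraction principle applies in a ball of radius $O(\varepsilon)$ when $\varepsilon\sqrt{\log T}$ is small.

For (ii), let $s'=1-\gamma\in(0,a)$ and $\|\phi\|_X^2=\sum_\lambda\lambda^{2s'}\|P_\lambda\phi\|_{S_\sigma}^2$. With these weights and the operator $|\nabla|^{s'}$, the factor in \eqref{block2} becomes $\delta^a(\lambda_0^2/\lambda_1\lambda_2)^{s'}\lesssim(\mu/\lambda)^{\min\{a-s',2s'\}}$. Hence $|\nabla|^{s'}B$ maps $X\times X$ boundedly to $X$. The contraction principle gives global solutions for small data, and they scatter as in Step 4. \qed

\section{The first iterate: Proof of Theorem \ref{sharp}}

After a rotation and multiplication of $u$ by a constant, we may take $c=e_3$. We use the spaces $X$ and $D$ of case (i), with $\sigma'=0$. Given $f$ with $\widehat f\ge0$, take $\psi_0=-if$ in \eqref{lin}. This corresponds to $u[0]=(|\nabla|^{-1/2}f,\,i|\nabla|^{1/2}f)$. With $F=e^{it|\nabla|}f$, the first iterate is
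\[
\psi^{(1)}=\cT_f(-iF)=-e_3\cdot\fI[\cN(\overline F,F)] .
\]
Let $h=|\xi|+|\eta|-|\xi+\eta|\ge0$. The imaginary part of $\int_0^te^{-it'h}dt'$ is $-(1-\cos th)/h$. Hence $|\widehat{\psi^{(1)}}(t,\xi)|\gtrsim|W_f(t,\xi)|$, where
\begin{equation}\label{W}
W_f(t,\xi)=|\xi|^{-\frac32}\int\frac{\eta_1\xi_2-\eta_2\xi_1}{|\eta|^{1/2}|\xi+\eta|^{1/2}}\,\frac{1-\cos th}{h}\,\widehat f(\eta)\widehat f(\xi+\eta)\,d\eta .
\end{equation}

Fix a nonzero $\widehat g\in C_0^\infty$ with $\widehat g\ge0$, supported in $|\eta-e_1|\le\frac1{10}$. Put $\widehat{g^\lambda}=\lambda^{-3/2}\widehat g(\cdot/\lambda)$. The norms $\|g^\lambda\|_{L^2_\sigma}$ do not depend on $\lambda$.

\begin{lem}\label{ir}
There is $K>0$ such that $W_{g^\lambda}(t,\xi)\gtrsim|\xi|^{-3/2}$ whenever $\big|\xi/|\xi|-e_2\big|\le\frac1{10}$ and $K/|t|\le|\xi|\le\lambda/K$.
\end{lem}

\begin{proof}
By scaling we may take $\lambda=1$. On the support of the integrand, $\eta_1\xi_2-\eta_2\xi_1\approx|\xi|$. Also $h/|\xi|=1-\frac\xi{|\xi|}\cdot\frac\eta{|\eta|}+O(|\xi|)$ in $C^2_\eta$, so that $h\approx|\nabla_\eta h|\approx|\xi|$ for small $\xi$. Thus the integral in \eqref{W}, taken without the cosine, is bounded below by a positive constant. The part with the cosine is $O((|t||\xi|)^{-1})$, by one integration by parts.
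\end{proof}

\subsection{Growth of the critical norm}
Take $f=\varepsilon g$. For any solution in $C(\R;\cH^{1/2}_0)$ the real part is the given free wave. By \eqref{fixed}, the map $\psi\mapsto\cN(\re e^{it|\nabla|}f,\re\psi)$ is bounded on $L^2$, uniformly in $t$. So \eqref{lin} has exactly one solution in $C(\R;L^2)$, given by the Picard series. For small $\varepsilon$ this series also converges in $X$, by \eqref{Tbound}, and
\[
\|\psi+iF-\psi^{(1)}\|_X\lesssim\varepsilon^3 .
\]
Since $P_\mu F=0$ for small $\mu$, Lemma \ref{ir} gives $\|P_\mu\psi(t)\|_{L^2}\gtrsim\varepsilon^2$ for $|t|^{-1}\ll\mu\ll1$. In the other direction, \eqref{fixed} and \eqref{block} give
\[
\|P_\mu\cT_f\psi(t)\|_{L^2}\lesssim\varepsilon^2\min\{\mu|t|,1,\mu^{-a}\}.
\]
Summing squares, we find $\|\psi(t)\|_{L^2}\approx\varepsilon^2\sqrt{\log|t|}$ for large $|t|$. This proves (i).

\subsection{Instantaneous loss of summability}
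Take $f=\sum_{n\ge1}\varepsilon_ng^{\lambda_n}$ with $\varepsilon_n=2^{-n}\varepsilon$ and $\log_2\lambda_n=32^{n^2}$. Then $\|f\|_D\lesssim\varepsilon$, and for small $\varepsilon$ also $\|\psi\|_X\lesssim\varepsilon$. We have $\psi=-iF+\psi^{(1)}+\cT_f^2\psi$.

Fix $t\ne0$, let $n$ be large, and let $\lambda_n^{1/2}\le\mu\le\lambda_n^{3/4}$. Then $P_\mu F=0$. At frequency $\mu$, only the interactions of $g^{\lambda_k}$ with itself for $k\ge n$ contribute to \eqref{W}. They are all positive in the cone of Lemma \ref{ir}, so
\[
\|P_\mu\psi^{(1)}(t)\|_{L^2}\gtrsim\varepsilon_n^2 .
\]
Applying \eqref{tail} with $\Lambda=\lambda_n^{1/8}$ gives $\|P_\lambda\cT_f\psi\|_{S_0}\lesssim\varepsilon\varepsilon_n$ for $\lambda\ge\lambda_n^{1/4}$. Applying it again with $\Lambda=\lambda_n^{1/4}$ gives
\[
\|P_\mu\cT_f^2\psi\|_{S_0}\lesssim\varepsilon\varepsilon_n^2+\varepsilon^3\lambda_n^{-a/4}\lesssim\varepsilon\varepsilon_n^2 .
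\]
The constants do not depend on $\varepsilon$, $n$ or $t$. So for small $\varepsilon$ we have $\|P_\mu\psi(t)\|_{L^2}\gtrsim\varepsilon_n^2$ for about $\log\lambda_n$ dyadic values of $\mu$. Since $\varepsilon_n^2(\log\lambda_n)^{1/q}\to\infty$ for each $q<\infty$, part (ii) follows.

\subsection{Necessity of the hypotheses}
Suppose that the solution map is Lipschitz near zero in $\cB^{q_1}_\varsigma\times\cB^{q_2}_\varsigma$. In \eqref{lin} take the coefficient $\tau f$, with $\tau$ real, and the data $\psi_0=-irf$, where $r$ is a small constant divided by $\|P_\lambda f\|_{\ell^{q_2}L^2_\varsigma}$. Differentiating at $\tau=0$ gives
\begin{equation}\label{lip}
\sup_{0\le t\le T}\ \sup_\mu\|P_\mu\psi^{(1)}(t)\|_{L^2}\lesssim\|P_\lambda f\|_{\ell^{q_1}L^2_\varsigma}\|P_\lambda f\|_{\ell^{q_2}L^2_\varsigma}.
\end{equation}
By scaling, \eqref{lip} then holds with $T=\infty$.

Let $\varsigma=0$ and $q_1=q_2=1$. Take $\widehat f(\eta)=G(\eta-\lambda e_1)$ with $\lambda\gg1$, where $G\ge0$ is a fixed bump function equal to one for $|\eta|\le10$. The right side of \eqref{lip} is $O(1)$. Let $\lambda^{-1}\ll\theta\le1$ and $\xi\in[1,2]\times[\theta,2\theta]\times[0,\theta]$. On the support of the integrand in \eqref{W},
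\[
\eta_1\xi_2-\eta_2\xi_1\approx\lambda\theta,\qquad
h=\frac{2(|\xi||\eta|-\xi\cdot\eta)}{|\xi|+|\eta|+|\xi+\eta|}\approx\theta^2 .
\]
The cosine disappears when we average over long time intervals, so the limiting average of $W_f(\cdot,\xi)$ is $\gtrsim\theta^{-1}$. The box has volume $\theta^2$. Summing over dyadic $\theta$ gives $\sup_t\|W_f(t)\|^2_{L^2(1\le|\xi|\le4)}\gtrsim\log\lambda$, which contradicts \eqref{lip}.

Finally let $\varsigma=\sigma$, $q_1=q>1$ and $q_2=\infty$. Take $f=\sum_{n=1}^Mg^{4^n}$. The right side of \eqref{lip} is $O(M^{1/q})$. For a fixed small $\mu$ and large $t$, only the diagonal terms contribute to \eqref{W} at frequency $\mu$. Lemma \ref{ir} then gives $\|P_\mu\psi^{(1)}(t)\|_{L^2}\gtrsim M$. This contradicts \eqref{lip} for large $M$, and proves (iii). \qed

\begin{thebibliography}{99}

\bibitem{BN} F. Bloch, A. Nordsieck, {\it Note on the radiation field of the electron}, Phys. Rev. \textbf{52} (1937), 54--59.

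\bibitem{CH} T. Candy, S. Herr, {\it Transference of bilinear restriction estimates to quadratic variation norms and the Dirac-Klein-Gordon system}, Anal. PDE \textbf{11} (2018), 1171--1240.

\bibitem{Cu} S. Cuccagna, {\it On the local existence for the Maxwell-Klein-Gordon system in $\R^{3+1}$}, Comm. Partial Differential Equations \textbf{24} (1999), 851--867.

\bibitem{FK} D. Foschi, S. Klainerman, {\it Bilinear space-time estimates for homogeneous wave equations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000), 211--274.

\bibitem{HHK} M. Hadac, S. Herr, H. Koch, {\it Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{HL} S. Herr, E. Lenzmann, {\it The Boson star equation with initial data of low regularity}, Nonlinear Anal. \textbf{97} (2014), 125--137.

\bibitem{H} S. Hong, {\it Improved multilinear estimates and global regularity for general nonlinear wave equations in $(1+3)$ dimensions}, arXiv:2207.02412.

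\bibitem{KM} S. Klainerman, M. Machedon, {\it Space-time estimates for null forms and the local existence theorem}, Comm. Pure Appl. Math. \textbf{46} (1993), 1221--1268.

\bibitem{KT} S. Klainerman, D. Tataru, {\it On the optimal local regularity for Yang-Mills equations in $\R^{4+1}$}, J. Amer. Math. Soc. \textbf{12} (1999), 93--116.

\bibitem{KTV} H. Koch, D. Tataru, M. Visan, {\it Dispersive equations and nonlinear waves}, Birkh\"auser, Basel, 2014.

\bibitem{KST} J. Krieger, J. Sterbenz, D. Tataru, {\it Global well-posedness for the Maxwell-Klein-Gordon equation in $4+1$ dimensions: small energy}, Duke Math. J. \textbf{164} (2015), 973--1040.

\bibitem{MS} M. Machedon, J. Sterbenz, {\it Almost optimal local well-posedness for the $(3+1)$-dimensional Maxwell-Klein-Gordon equations}, J. Amer. Math. Soc. \textbf{17} (2004), 297--359.

\bibitem{MNNO} S. Machihara, M. Nakamura, K. Nakanishi, T. Ozawa, {\it Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation}, J. Funct. Anal. \textbf{219} (2005), 1--20.

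\bibitem{St1} J. Sterbenz, {\it Angular regularity and Strichartz estimates for the wave equation}, Int. Math. Res. Not. (2005), 187--231.

\bibitem{St2} J. Sterbenz, {\it Global regularity and scattering for general non-linear wave equations II. $(4+1)$ dimensional Yang-Mills equations in the Lorentz gauge}, Amer. J. Math. \textbf{129} (2007), 611--664.

\bibitem{Tao} T. Tao, {\it Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. \textbf{224} (2001), 443--544.

\bibitem{ZZ} Z. Zhang, Y. Zhou, {\it Non-time-decaying global classical solutions to nonlinear wave equations in 3D under the null condition}, arXiv:2608.29500.

\end{thebibliography}
\end{document}
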